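\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Wr}{Wr}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fL}{\mathfrak L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\grp}[1]{\langle #1\rangle}

\begin{document}
\title[Isomorphism of circulant objects by equality tests]{Isomorphism of circulant objects in polynomial time\\ by equality tests alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an object of an arbitrary concrete category, invariant under a given regular cyclic group $C$ of order~$n$. It is proved that the $C$-invariant objects isomorphic to $X$ can be listed in deterministic time $\poly(n)$ by an algorithm that only asks whether given permutations are automorphisms of~$X$. In contrast, a solving set independent of $X$ may need exponentially many elements, and finding $\aut(X)$ may need exponentially many questions.
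\end{abstract}

\maketitle

\section{Introduction}
A combinatorial object is often given by a description much shorter than the list of its elements. This is so for permutation groups, lattices, and codes. To treat all such objects together, we use concrete categories in the sense of Babai~\cite{Ba}. All we need from a concrete category $\fK$ is that $\sym(\Omega)$ acts on its objects with point set~$\Omega$, and that
$$
\iso(X,Y)=\{g\in\sym(\Omega):\ X^g=Y\},\qquad \aut(X)=\iso(X,X).
$$
A query of the form ``is $X^g=Y$?'' is called an {\it equality test}; the case $Y=X$ is allowed. We identify a finite group $G$ with its right regular representation, and call $X$ a {\it Cayley object} over $G$ if its point set is $G$ and $G\le\aut(X)$. Cayley objects over cyclic groups are said to be {\it circulant}. A set $S\subseteq\sym(G)$ is a {\it solving set} for $X$ if every Cayley object over $G$ isomorphic to $X$ equals $X^s$ for some $s\in S$. This paper deals with the following problem.\medskip

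{\bf Circulant Isomorphism by Equality Tests.} {\it Given a cyclic group $C$ and two Cayley objects over $C$, accessible only through equality tests, find an isomorphism between them or establish that there is none.}\medskip

Put $n=|C|$. By a theorem of P\'alfy~\cite{Pa}, the group $\aut(C)$ is a solving set for all objects when $n$ is coprime to~$\varphi(n)$. The orders $p^2$ and $pq$ were settled in \cite{HJP,Hu}. For every $n$, Muzychuk~\cite{M99} showed that at most $\varphi(n)$ Cayley objects over $C$ are isomorphic to a given one. So a small solving set always exists, and the difficulty is to find it. This was done for colored digraphs~\cite{M04}, for semisimple cyclic codes~\cite{M11}, and for objects whose full automorphism group is known~\cite{MP18}.

The closest earlier work, and our starting point, is the paper~\cite{MP} of Muzychuk and Ponomarenko. Their main theorem states that a certain solvable group $\Wr(C)$ is a solving set for all Cayley objects over~$C$. Its order can be exponential in~$n$. For explicitly listed relational structures and hypergraphs, they search this group in polynomial time by Miller's algorithm, which works with the individual hyperedges. Our main result needs no assumption on how the object is presented.

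\begin{theorem}\label{main}
There is a deterministic algorithm with the following property. Let $C$ be a cyclic group of order $n$, and $X$ a Cayley object over $C$ in any concrete category. In time $\poly(n)$, using only tests of the form $X^g=X$, the algorithm finds a set $S\subseteq\sym(C)$ such that the objects $X^s$, $s\in S$, are pairwise distinct and are exactly the Cayley objects over $C$ isomorphic to~$X$. In particular, $S$ is a smallest solving set for $X$, and $|S|\le\varphi(n)$.
\end{theorem}

Thus isomorphism of circulant objects is never more than polynomially harder than equality. The next statement contains both algorithmic theorems of~\cite{MP}.

\begin{theorem}\label{appl}
Assume that equality tests in a concrete category $\fK$ can be performed in polynomial time. Then isomorphism of two Cayley objects of $\fK$ over $C$ can be tested in time polynomial in $n$ and the lengths of their descriptions. In particular, one can test in polynomial time whether two subgroups of $\sym(C)$, given by generators and normalized by $C$, are conjugate in $\sym(C)$.
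\end{theorem}

A doubt was expressed in \cite{MP} that $\Wr(C)$ can be replaced by a group of polynomial order. Part~(1) below confirms this, even for sets; note that $|\Wr(C)|=2^{n-1}$ for the orders considered there. The three parts together show that in Theorem~\ref{main} the set $S$ has to depend on $X$, the algorithm cannot proceed by computing $\aut(X)$, and cyclic groups cannot be replaced by abelian groups of rank two.

\begin{theorem}\label{lower}
The following statements hold.
\begin{enumerate}
\item If $n=2^k\ge16$, then a set which is solving for all Cayley relational structures over $\Z_n$ has at least $2^{n/8-2}$ elements.
\item If $n=8\cdot3^k$ with $k\ge1$, then a deterministic algorithm finding the automorphism group of a Cayley object over $\Z_n$ by equality tests makes more than $2^{n/12}$ tests in the worst case.
\item If $m=2^k\ge2$, then a deterministic algorithm deciding isomorphism of Cayley objects over $\Z_{2m}\times\Z_m$ by equality tests makes at least $2^m$ tests in the worst case.
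\end{enumerate}
\end{theorem}

Theorem~\ref{main} is proved in Section~\ref{s2}. We first replace $\Wr(C)$ by a subgroup $H$ with a Sylow tower. Then, starting from $B=C$, we enlarge a subgroup $B$ of $A=\aut(X)\cap H$ until it meets every class of full cycles of~$A$. For this it suffices to capture those composition factors of the Sylow subgroups of $A$ that are absolutely irreducible under suitable Hall subgroups. Candidates for enlarging $B$ are lifted through the elementary abelian layers of~$H$. The main point is that a layer of characteristic $p$ multiplies their number by at most $p^{10}$, whatever its dimension (Theorem~\ref{ten}). The product of these factors is at most~$n^{20}$; we have not tried to optimize the exponents. The classification of finite simple groups enters only through the results quoted from \cite{M99,MP18,MP}. Theorems~\ref{appl} and~\ref{lower} are proved in Section~\ref{s3}.\medskip

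We freely use Hall's theorems, Clifford's theorem, and the standard facts on coprime action. Groups act on the right. The following notation is also used.\medskip

The exponent of a prime $p$ in a positive integer $J$ is denoted by $\nu_p(J)$.

If a $p'$-group $Q$ acts on a $p$-group $E$ and $V$ is an irreducible $\F_pQ$-module, then $[E:V]$ is the number of factors isomorphic to $V$ in a $Q$-composition series of~$E$.

A cocycle of a group $\Gamma$ in a module $M$ is a map $\delta:\Gamma\to M$ with $\delta(gh)=\delta(g)h+\delta(h)$. The space of cocycles vanishing on a subgroup $G$ is denoted by $Z^1(\Gamma,G;M)$.

\section{Proof of Theorem~\ref{main}}\label{s2}

\subsection{}
Let $C=\Z_n$ with $n>1$, and let $c$ be the permutation $x\mapsto x+1$. For a prime $p$, put $a_p=\nu_p(n)$ and $m_p=\prod_{q<p}q^{a_q}$. A point $x$ is determined by its digits $x_{p,i}\in\F_p$, $0\le i<a_p$, which come from the base $p$ expansion of $x\bmod p^{a_p}$. Let $W$ consist of all permutations $g$ of the form
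\begin{equation}\label{tri}
(x^g)_{p,i}=\lambda^g_{p,i}(x)\,x_{p,i}+\beta^g_{p,i}(x),
\end{equation}
where $\lambda^g_{p,i}(x)\in\F_p^*$ and $\beta^g_{p,i}(x)\in\F_p$ depend only on $x\bmod m_pp^i$. This is an iterated wreath product of the groups $\AGL(1,p)$. It contains $c$ and preserves all the congruences modulo $m_pp^i$. By \cite[Theorem~2.2(3) and Lemma~2.3]{MP}, it coincides with $\Wr(C)$. Hence, by \cite[Theorem~1.1]{MP}, it is a solving set for every Cayley object over~$C$.

For primes $q$ and $\ell$, let $\lambda^g_{\ell,i,q}$ be the component of $\lambda^g_{\ell,i}$ in the Sylow $q$-subgroup of~$\F_\ell^*$. Each of these functions satisfies $\lambda^{gh}(x)=\lambda^g(x)\lambda^h(x^g)$. Therefore
$$
H=\{g\in W:\ \lambda^g_{\ell,i,q}(x)\ \text{depends only on}\ x\bmod m_qq^{a_q}\ \text{for all}\ \ell,i,q\}
$$
is a group containing~$C$. From now on, all primes are taken from the set of prime divisors of $|W|$. The smallest of them is~$2$.

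\begin{lemma}\label{solv}
The group $H$ is a solving set for every Cayley object over $C$.
\end{lemma}
\begin{proof}
Define $W_p$ in the same way as $H$, except that for $q<p$ the function $\lambda^g_{\ell,i,q}$ may depend on $x\bmod m_pp^{a_p}$. Then $W_p=W$ for the largest prime, and $W_2=H$. Let $X$ and $Y=X^w$ be Cayley objects, where $w\in W_p$ and $p>2$. It suffices to find an isomorphism in the group corresponding to the preceding prime. Write $m=m_p$ and $a=a_p$, and let $c_p$ be the $p$-part of~$c$. Both $c_p$ and $wc_pw^{-1}$ lie in $\aut(X)\cap W_p$. After multiplying $w$ on the left by an element of this group, we may assume by Sylow's theorem that they generate a $p$-group~$E$.

Let $\lambda^g(x)$ be the tuple of all $\lambda^g_{\ell,i,q}(x)$ with $q<p$. It belongs to an abelian $p'$-group~$T$, and $W_p$ acts on $\Z_{mp^a}\times T$ by $(x,t)^g=(x^g,t\lambda^g(x))$. The group $E$ acts trivially modulo~$m$. An element of $E$ fixing $x\in\Z_{mp^a}$ acts on $\{x\}\times T$ by a translation, and hence trivially. So the orbits of $E$ have size at most~$p^a$. The orbits of $c_p$ and of $wc_pw^{-1}$ have exactly this size, and therefore coincide. Thus $w$ permutes the orbits of~$c_p$. This means that $\lambda^w(x)$ depends only on $x\bmod m$, as required.
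\end{proof}

\subsection{}
Let $H_{\ge p}$ consist of the elements $g\in H$ that act trivially modulo $m_p$ and have $\lambda^g_{\ell,i,q}=1$ for all $\ell,i$ and all $q<p$. Define $H_{>p}$ similarly, with $m_pp^{a_p}$ and $q\le p$. These subgroups are normal in $H$. Moreover, $H_{\ge2}=H$, and $H_{>p}$ is the group $H_{\ge\ell}$ for the next prime $\ell$, or is trivial if $p$ is the largest prime. The image of $L\le H$ in $H/H_{>p}$ is denoted by~$L^{(p)}$.

Fix $p$, and put $m=m_p$ and $P=H_{\ge p}/H_{>p}$. We refine this factor by an $H$-invariant series as follows. First require $g\in H_{\ge p}$ to fix the digits $x_{p,0},x_{p,1},\ldots$ one after another; note that $\lambda^g_{p,i}=1$ for such~$g$. Then, for each pair $(\ell,i)$ in turn, require the values of $\lambda^g_{\ell,i,p}$ to lie in successively smaller subgroups, each of index $p$ in the previous one. The factors of this series are called {\it layers}.

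Each layer is the space of all functions $f:\Z_{mp^e}\to\F_p$, and $h\in H$ takes $f$ to the function
\begin{equation}\label{act}
x^h\mapsto\lambda(x)f(x).
\end{equation}
Here $e=i$ and $\lambda=\lambda^h_{p,i}$ for the layer of the digit $x_{p,i}$, while $e=a_p$ and $\lambda=1$ for the other layers. By the definition of $H$, each $\lambda^h_{p,i}$ depends only on $x\bmod m$. In particular, $P$ is a normal Sylow $p$-subgroup of $H^{(p)}$. If $d_p$ is the number of its layers, then
\begin{equation}\label{budget}
\prod_p p^{d_p}=n\prod_\ell(\ell-1)^{a_\ell}\le n^2.
\end{equation}

A {\it truncation} is a quotient of $H^{(p)}$ by a term of the above series. Thus each layer is a module for the truncation lying just above it. In any truncation, we write the image of $c$ as $\sigma\alpha$, where $\sigma$ is its $p$-part and $\alpha$ has order~$m$. The normal Sylow $p$-subgroup of a subgroup $\Gamma$ of a truncation is denoted by~$P_\Gamma$.

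Let $\cF$ be the algebra of all functions $\Z_m\to\F_p$, with identity~$\one$. For $f\in\cF$, put $f^y(j^y)=f(j)$, and call $m^{-1}\sum_jf(j)$ the {\it mean} of~$f$. As an $\grp{\alpha}$-module, $\cF$ is semisimple and multiplicity-free. Hence
\begin{equation}\label{mf}
\text{isomorphic $\grp{\alpha}$-submodules of $\cF$ are equal.}
\end{equation}
The filtration in the next lemma goes back to Kaloujnine~\cite{Ka}.

\begin{lemma}\label{filt}
Every layer $\cV$ has a chain of submodules $0=\cV_{-1}<\cV_0<\cdots<\cV_{p^e-1}=\cV$, whose factors can be identified with $\cF$ so that the following statements hold.
\begin{enumerate}
\item An element $y$ acts on $\cV_J/\cV_{J-1}$ by $f\mapsto\theta_{J,y}f^y$, where $\theta_{J,y}\in\cF$ has no zeros. Moreover, $\theta_{J,\alpha}=\one$, and $P$ acts trivially.
\item For $J\ge1$, the map $\cV_J/\cV_{J-1}\to\cV_{J-1}/\cV_{J-2}$ induced by $\sigma^y-1$ is multiplication by $\mu_{J,y}=\theta_{J-1,y}/\theta_{J,y}$. This function depends only on $y$ and~$\nu_p(J)$.
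\end{enumerate}
\end{lemma}
\begin{proof}
For $I=\sum_{i<e}I_ip^i$ with $0\le I_i<p$, put $x^{(I)}=\prod_ix_{p,i}^{I_i}$. Let $\cV_J=\sum_{I\le J}\cF x^{(I)}$. By \eqref{tri} and \eqref{act}, these spaces are invariant, and (1) holds with
$$
\theta_{J,y}(j^y)=\lambda(j)\prod_i\lambda^y_{p,i}(j)^{-J_i}.
$$
If $k=\nu_p(J)$, then passing from $J$ to $J-1$ decreases the $k$th digit by one and increases each lower digit by $p-1$. Thus $\mu_{J,y}(j^y)=\lambda^y_{p,k}(j)$.

On the functions $\Z_{p^e}\to\F_p$, the operator $\sigma-1$ is a single nilpotent Jordan block. So it takes $x^{(J)}$ to a nonzero multiple of $x^{(J-1)}$ plus lower terms. After rescaling the monomials by constants, (2) holds for $y=1$. The general case follows by conjugation.
\end{proof}

For a $\sigma$-invariant subspace $U$ of $\cV$, let $U_J\le\cF$ be the image of $U\cap\cV_J$ in the $J$th factor. By Lemma~\ref{filt}(2),
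\begin{equation}\label{mono}
U_J\le U_{J-1},\qquad J\ge1.
\end{equation}

Let $Q$ be a $p'$-subgroup of a truncation, and let $E_0\le E$ be $Q$-invariant $p$-subgroups of this truncation. We say that $E_0$ is {\it $Q$-dense} in $E$ if $[E_0:V]=[E:V]$ for every absolutely irreducible $\F_pQ$-module~$V$. Since multiplicities are additive, density is inherited by the intersections with a normal subgroup and by the images modulo it.

\begin{lemma}\label{cop}
In the above notation, the following statements hold.
\begin{enumerate}
\item Let $x\in Q$ induce a full cycle on $\Z_m$. Then each $Q$-composition factor of a layer on which $x$ fixes a nonzero vector is absolutely irreducible. If $E_0$ is $Q$-dense in $E$, then $C_E(x)\le E_0$.
\item For every irreducible $V$, there is a unique smallest $Q$-invariant subgroup $E(V)\le E$ with $[E(V):V]=[E:V]$.
\end{enumerate}
\end{lemma}
\begin{proof}
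(1) The fixed space of $x$ in $\cV_J/\cV_{J-1}$ has dimension at most one. So in a composition factor as in the statement, this space is a line. The line is invariant under the endomorphism field of the factor, which is therefore~$\F_p$. The second claim follows because $|C_E(x)|$ is the product of the numbers $|C_V(x)|$ over the $Q$-composition factors $V$ of~$E$.

(2) Let $E_1\le E$ be $Q$-invariant with $[E_1:V]=[E:V]$. If $E/\Phi(E)$ is a sum of copies of $V$, then $E_1$ maps onto it, and $E_1=E$. Otherwise, let $E'<E$ be the preimage of the $V$-isotypic component of $E/\Phi(E)$. Then $[E_1\cap E':V]=[E':V]=[E:V]$, and by induction we can take $E(V)=E'(V)$.
\end{proof}

\subsection{}\label{ss:coc}
In this subsection and the next one, $\cV$ is a layer, and $G\le\Gamma$ are subgroups of the truncation just above it such that
\begin{equation}\label{G}
G=P_G\rtimes Q,\qquad \sigma\in P_G,\qquad\alpha\in Q.
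\end{equation}
Let $U$ be a $\Gamma$-submodule of $\cV$, let $M=\cV/U$, and let $M_J$ be the image of $\cV_J$ in~$M$. Thus $M_J/M_{J-1}=\cF/U_J$.

Take $\delta\in Z^1(\Gamma,G;M)$. Then $\delta(g^y)=\delta(g)y$ for $y\in G$. The sets $E_J=\{g\in P_\Gamma:\delta(g)\in M_J\}$ are therefore $Q$-invariant subgroups containing~$P_G$. The map $\delta$ induces a $Q$-equivariant homomorphism $E_J\to\cF/U_J$ with kernel $E_{J-1}$. Denote its image by~$D_J$. For every irreducible $\F_pQ$-module $V$, we have
\begin{equation}\label{D}
\sum_J[D_J:V]\le[P_\Gamma:V]-[P_G:V].
\end{equation}
Furthermore, $\sigma-1$ maps $D_J$ into $D_{J-1}$, because $\delta(g^\sigma g^{-1})=\delta(g)(\sigma-1)g^{-1}$.

Let $V$ be absolutely irreducible. A $Q$-invariant $p$-group $E\ge P_G$ is called {\it $V$-minimal} if it is minimal subject to $[E:V]>[P_G:V]$. In this case, every maximal $Q$-invariant subgroup of $E$ containing $P_G$ is normal, with quotient isomorphic to~$V$. It follows that
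\begin{equation}\label{Vmin}
[E:V]=[P_G:V]+1\quad\text{and}\quad E/P_G\Phi(E)\cong V.
\end{equation}

\begin{lemma}\label{one}
If $\Gamma=EQ$ and $E$ is $V$-minimal, then $\dim Z^1(\Gamma,G;M)\le1$.
\end{lemma}
\begin{proof}
Let $\delta\ne0$, and let $J$ be the largest index with $D_J\ne0$. Then $E_J=E$, and $D_J\cong V$ by~\eqref{Vmin}. Suppose that $V$ occurs in $M_I/M_{I-1}$ for some $I<J$. By \eqref{mf}, this copy of $V$ and $D_J$ are images of the same subspace of~$\cF$. Applying $(\sigma-1)^{J-I}$, we see that $D_I$ contains this copy, contrary to \eqref{D} and~\eqref{Vmin}.

Thus $J$ is the least index for which $V$ occurs in $M_J/M_{J-1}$, and it does not depend on~$\delta$. Consequently, a cocycle is determined by the homomorphism $E/P_G\Phi(E)\to M_J/M_{J-1}$ it induces. The $Q$-homomorphisms between these modules form a line, since $V$ is absolutely irreducible and occurs once in the second module.
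\end{proof}

\subsection{}
A $p'$-group $Q'>Q$ is called an {\it elementary extension} of $Q$ if there are a prime $q$ and normal subgroups $K<R$ of $Q'$ such that
$$
Q=K\grp{\alpha},\qquad Q'=R\grp{\alpha},
$$
the group $R/K$ is an irreducible $\F_q\grp{\alpha}$-module, and all prime divisors of $|Q:K|$ are less than~$q$. We say that $\Gamma$ is {\it tight} over $G$ if $P_G$ is $Q$-dense in $P_\Gamma$ and $\Gamma=\grp{P_G,Q'}$ for an elementary extension $Q'$ of~$Q$. In this case $\Gamma=P_\Gamma\rtimes Q'$.

\begin{theorem}\label{ten}
If $\Gamma$ is tight over $G$, then $\dim Z^1(\Gamma,G;M)\le10$.
\end{theorem}

We begin with a lemma on monomial representations of~$Q'$. A {\it weight} is a family $\theta=(\theta_y)_{y\in Q'}$ of functions in $\cF$ without zeros, such that $\theta_{yz}=\theta_y^z\theta_z$ and $\theta_\alpha=\one$. It defines an action $f\cdot y=\theta_yf^y$ of $Q'$ on~$\cF$. Let $N(\theta)$ be the submodule generated by $\one$, that is, the span of all~$\theta_y$. The module $\cF$ is semisimple, and the fixed space of $\alpha$ is spanned by~$\one$. So exactly one irreducible summand has a nonzero $\alpha$-fixed vector. This summand is $N(\theta)$, and it is absolutely irreducible, as in Lemma~\ref{cop}(1).

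\begin{lemma}\label{cliff}
Let $Q'$ be an elementary extension of $Q$, and let $o$ be the order of the automorphism of $R/K$ induced by~$\alpha$. Let $\mu$ and $\chi$ be weights such that $\chi$ is trivial on $Q$ but not on $Q'$, and $N(\mu)=N(\chi\mu)$ as subspaces. Assume that a $Q'$-isomorphism $\tau:N(\mu)\to N(\chi\mu)$ fixes $\one$ and fixes pointwise every absolutely irreducible $Q$-submodule. Then $p\ge7$, $o$ divides $m$, and
$$
\one_0\in N(\mu),\qquad \one_0\tau=\one_j\quad\text{for some nonzero}\ j\in\Z_o,
$$
where $\one_i$ is the characteristic function of the residue class $i$ modulo~$o$.
\end{lemma}
\begin{proof}
Replace $K$ and $R$ by $K\grp{\alpha^o}$ and $R\grp{\alpha^o}$. They remain normal, the module $Z=R/K$ is unchanged, and now $|Q:K|=o$. By irreducibility,
\begin{equation}\label{fpf}
\alpha^e-1\ \text{is bijective on}\ Z\ \text{for every nonzero}\ e\in\Z_o.
\end{equation}
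The orbits of $K$ on $\Z_m$ are blocks for $\alpha$. So they are the residue classes modulo a common divisor $o'$ of $m$ and~$o$. The normal $q$-subgroup $Z$ of $Q'/K$ fixes each of these classes, because $q\nmid o'$. Since $\chi$ is trivial on the normal subgroup $K$, every $\chi_y$ is constant on each class; let $\chi_i(y)$ be its value on the class~$i$. Then $y\mapsto(\chi_i(y))_i$ is a nontrivial $\alpha$-equivariant homomorphism $Z\to(\F_p^*)^{o'}$, and is therefore injective. Hence $o'=o$, the prime $q$ divides $p-1$, and the characters $\chi_i$ of $Z$ are nontrivial and satisfy $\chi_{i+1}(z^\alpha)=\chi_i(z)$.

Consider the action with weight~$\mu$. Let $N_i$ and $\wh N_i$ be the $K$-module and the $R$-module generated by~$\one_i$. Among the functions supported on the class $i$, only the multiples of $\one_i$ are fixed by $\alpha^o\in K$. So both modules are absolutely irreducible, and $N_i$ occurs once in $\wh N_i$, as the only $K$-constituent with a nonzero $\alpha^o$-fixed vector. By Clifford's theorem, $\wh N_i$ is the direct sum of the pairwise nonisomorphic $K$-modules $N_iz$, $z\in Z/Z_i$, where $Z_i$ is the stabilizer of the isomorphism type of~$N_i$. For a character $\psi:Z\to\F_p^*$, we have
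\begin{equation}\label{twist}
\wh N_i\otimes\psi\cong\wh N_i\quad\Leftrightarrow\quad\psi\ \text{is trivial on}\ Z_i.
\end{equation}
Indeed, an isomorphism must act on $N_i$ as a scalar, which gives one implication. The other holds because $\wh N_i$ is induced from the preimage of~$Z_i$.

Let $L$ be the subgroup $\{i\in\Z_o:\wh N_i\cong\wh N_0\}$. The $R$-isotypic components of $\one$ are the functions $\one_{L+i}=\sum_{e\in L}\one_{e+i}$. An isomorphism $\wh N_i\to\wh N_{e+i}$ can be normalized to take $\one_i$ to $\one_{e+i}$, so $\one_{L+i}$ generates an $R$-module isomorphic to~$\wh N_i$. The module $N(\mu)$ is the direct sum of these modules over the cosets of~$L$. Thus its $\alpha^o$-fixed space is spanned by the functions~$\one_{L+i}$.

The same description applies to $N(\chi\mu)$, with $\wh N_i\otimes\chi_i$ in place of~$\wh N_i$. As the two fixed spaces coincide, the subgroup $L$ is the same. Since $\tau$ fixes $\one$, there is a coset $L+j$ such that
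\begin{equation}\label{shift}
\one_L\tau=\one_{L+j}\quad\text{and}\quad\wh N_0\cong\wh N_i\otimes\chi_i\ \ \text{for all}\ i\in L+j.
\end{equation}

Suppose that $j\in L$. Then $\chi_0$ is trivial on $Z_0$ by \eqref{twist} and~\eqref{shift}. Choose $y\in R$ with $\chi_0(y)\ne1$; its image $z\in Z$ is outside~$Z_0$. We claim that the $K$-modules $N_0y\alpha^e$, $e\in\Z_o$, are pairwise nonisomorphic. Otherwise $N_ez^{\alpha^e}\cong N_0z$ for some $e\ne0$. Then the constituent $N_0z(z^{\alpha^e})^{-1}$ of $\wh N_0$ is isomorphic to $N_e$. It has a nonzero $\alpha^o$-fixed vector, and so equals~$N_0$. It follows that $Z_0^{\alpha^e}=Z_e=Z_0$ and $z(z^{\alpha^e})^{-1}\in Z_0$. By \eqref{fpf}, this gives $z\in Z_0$, a contradiction.

By the claim, the vector $w=\one_L\cdot y$ generates an absolutely irreducible $Q$-submodule of $N(\mu)$. Hence $w\tau=w$. On the other hand, $w\tau=\chi_yw$ by \eqref{shift}, and $w$ has no zeros on the class~$0$. This contradicts the choice of~$y$.

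Thus $j\notin L$, and $\chi_j$ is nontrivial on $Z_j$ by \eqref{twist} and~\eqref{shift}. Let $e\in L$. Then $\wh N_{j+e}\cong\wh N_j$, whence $Z_j^{\alpha^e}=Z_{j+e}=Z_j$. By \eqref{twist} and \eqref{shift} again, $\chi_{j+e}=\chi_j$ on~$Z_j$. So $\chi_j(z^{\alpha^e})=\chi_j(z)$ for all $z\in Z_j$, and \eqref{fpf} forces $e=0$. This proves that $L=0$ and $\one_0\tau=\one_j$ with $j\ne0$. Finally, $o>1$ has a prime divisor less than~$q$. Hence $p-1$ is divisible by the odd prime $q$, and $p\ge7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ten}]
Let $\delta\in Z^1(\Gamma,G;M)$. Since $Q'$ is a $p'$-group, there is a unique $u\in[M,Q']$ such that $\delta(y)=uy-u$ for all $y\in Q'$. The vector $u$ is fixed by~$Q$. The map $\delta\mapsto u$ is linear, and it is injective because $\Gamma=\grp{P_G,Q'}$.

For $\delta\ne0$, call the least $J$ with $u\in M_J$ the {\it degree} of~$\delta$. The image of $u$ in $\cF/U_J$ lifts to a $Q$-fixed function, which is constant since $\alpha\in Q$. We normalize $\delta$ so that this function is~$\one$. In particular, the dimension to be estimated equals the number of distinct degrees. We may assume that it is positive. Let $J_0$ be the least index with $\one\notin U_{J_0}$. All degrees are at least $J_0$, and we have to show that at most nine of them exceed~$J_0$.

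For $I\ge J_0$, the $\alpha$-invariant space $U_I$ does not contain $\one$ by \eqref{mono}. So its elements have mean zero, and the mean is well defined on $\cF/U_I$. By \eqref{D} and density, $D_I$ has no absolutely irreducible constituent. By Lemma~\ref{cop}(1), it has no nonzero $\alpha$-fixed vector. Averaging over $\grp{\alpha}$ shows that
\begin{equation}\label{mean}
\text{every element of $D_I$ has mean zero if $I\ge J_0$.}
\end{equation}

{\sf Step 1.} Let $\delta$ have degree $J>J_0$. Put $\chi_y=\theta_{J,y}$ and $\mu_y=\mu_{J,y}$. The weight $\chi$ is trivial on~$Q$. It is not trivial on $Q'$, because $u\in[M,Q']$. Form the $\Gamma$-module $\widetilde M=M\oplus\F_pv$ with $vg=v+\delta(g)$. For $y\in Q'$, the vector $vy=v+uy-u$ is fixed by $P_G^y$. Hence
$$
\delta(g)=(u-uy)(g-1)\in M_{J-1},\qquad g\in P_G^y.
$$
The groups $P_G^y$ generate $P_\Gamma$, so $\delta(P_\Gamma)\subseteq M_{J-1}$. Also, the image of $\delta(\sigma^y)$ in $D_{J-1}$ is represented by $(\one-\chi_y)\mu_y$.

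By \eqref{mean}, the functions $\mu_y$ and $\chi_y\mu_y$ have equal means for all~$y$. For any weight $\theta$, the irreducibility of $N(\theta)$ implies that $\rho\in\F_pQ'$ annihilates $\one$ if and only if $\one\cdot\rho y$ has mean zero for all $y\in Q'$. So $\one$ has the same annihilator for the weights $\mu$ and~$\chi\mu$. This gives an isomorphism
$$
\tau:N(\mu)\to N(\chi\mu),\qquad\mu_y\mapsto\chi_y\mu_y.
$$
By \eqref{mf}, these two modules are the same subspace $N$ of $\cF$, and the two actions of $Q$ on it agree. Since $\chi_y\mu_y=\theta_{J-1,y}$ and $\one\notin U_{J-1}$, irreducibility yields $N\cap U_{J-1}=0$. Thus the $Q$-module $N(1-\tau)$ embeds in~$D_{J-1}$. It follows that $1-\tau$ annihilates every absolutely irreducible $Q$-submodule of $N$, and Lemma~\ref{cliff} applies. We conclude that $p\ge7$ and
\begin{equation}\label{span}
\one_0\in\operatorname{span}\{\mu_{J,y}\}_{y\in Q'},\qquad
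\one_0-\one_j\in\operatorname{span}\{(\one-\chi_y)\mu_{J,y}\}_{y\in Q'}
\end{equation}
for some nonzero $j\in\Z_o$. The number $o$ does not depend on~$\delta$.\medskip

{\sf Step 2.} Let $k$ be the least value of $\nu_p$ on the degrees exceeding~$J_0$. All these degrees are multiples of $p^k$, so it suffices to prove that they are less than $J_0+9p^k$. Assume on the contrary that our cocycle $\delta$ has degree $J\ge J_0+9p^k$.

We use the usual Lie algebra of a filtered group. Extend the filtration of $M$ to $\widetilde M$ by giving $v$ degree~$J$. By Step~1, the operator $g-1$ lowers this filtration for every $g\in P_\Gamma$. If it lowers the filtration by at least $d\ge1$, then it induces an endomorphism of degree $-d$ of the associated graded space. Let $\fL_d$ be the set of all endomorphisms obtained in this way. Taking products, commutators, and $p$th powers in $P_\Gamma$ shows that $\fL_d$ is an $\F_p$-space, that $[\fL_d,\fL_{d'}]\subseteq\fL_{d+d'}$, and that $\xi^p\in\fL_{pd}$ for $\xi\in\fL_d$. Moreover, $v\fL_d\subseteq D_{J-d}$ by definition.

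Let $\xi_y\in\fL_{p^k}$ be induced by $(\sigma^y-1)^{p^k}$. Let $I\le J$ be a positive multiple of~$p^k$. Among the numbers $I-1,\ldots,I-p^k+1$, each value of $\nu_p$ occurs a multiple of $p-1$ times. So, by Lemma~\ref{filt}(2), the operator $\xi_y$ maps $\cF/U_I$ to $\cF/U_{I-p^k}$ as multiplication by~$\mu_{I,y}$. For the same reason, $v\xi_y$ is represented by $(\one-\chi_y)\mu_{J,y}$. In particular, $\xi_1$ is multiplication by $\one$, and $v\xi_1=0$.

For $1\le s\le9$, call the passage from degree $J-(s-1)p^k$ to degree $J-sp^k$ the $s$th {\it move}. The move is {\it ordinary} if $\nu_p(J-(s-1)p^k)=k$. Apply the first part of \eqref{span} to a cocycle whose degree exceeds $J_0$ and has valuation $k$, and the second part to~$\delta$. We obtain linear combinations $\zeta$ and $\eta$ of the operators $\xi_y$ such that
\begin{itemize}
\item $\zeta$ acts on the factors of $M$ as multiplication by $\one_0$ at every ordinary move,
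\item $v\eta$ is represented by $\one_0-\one_j$.
\end{itemize}
Consecutive non-ordinary moves are $p\ge7$ apart. If the second or the third move is non-ordinary, let $t$ be its number; otherwise put $t=1$. In all cases, the moves $t+1,\ldots,3t$ are ordinary.\medskip

{\sf Step 3.} Let $\omega=[\eta,\xi_1,\ldots,\xi_1]$ be the left-normed Lie commutator with $t$ copies of~$\xi_1$. Then $v\omega=v\eta\xi_1^t$ is represented by $\one_0-\one_j$. On the factors of $M$, the operator $\omega$ vanishes along any $t+1$ consecutive ordinary moves, because $\eta$ and $\xi_1$ act at all these moves as multiplications by two fixed functions.

For $t\le r\le2t-1$, consider the element
$$
v[\omega,\underbrace{\zeta,\ldots,\zeta}_r]=\sum_{i=0}^r(-1)^i\binom ri\,v\zeta^i\omega\zeta^{r-i}.
$$
It involves $t+1+r\le3t\le9$ moves, so it has mean zero by~\eqref{mean}. The terms with $i\ge t$ vanish, since there $\omega$ is applied along ordinary moves. For $i<t$, fix a function $w_i\in\cF$ representing $v\zeta^i\omega$, with $w_0=\one_0-\one_j$. In the $i$th term, $\zeta$ is then applied $r-i\ge1$ more times, always at ordinary moves. So $v\zeta^i\omega\zeta^{r-i}$ is represented by $\one_0w_i$. Writing $\kappa_i$ for the mean of $\one_0w_i$, we obtain
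$$
\sum_{i=0}^{t-1}(-1)^i\binom ri\kappa_i=0,\qquad r=t,\ldots,2t-1.
$$
The left-hand side is a polynomial in $r$ over $\F_p$ of degree less than $t$, with $t$ distinct roots. Hence its constant term $\kappa_0$ is zero. But $\kappa_0$ is the mean of $\one_0(\one_0-\one_j)=\one_0$, which is $1/o\ne0$. This contradiction completes the proof.
\end{proof}

\subsection{}
We turn to algorithms. The group $H$ and its series are given explicitly by~\eqref{tri}. We use the standard polynomial-time algorithms for permutation groups and their quotients \cite{KL,Se}. Since $p\le n$, one can also find in deterministic polynomial time the irreducible and isotypic components of the semisimple $\F_p$-modules that occur below, minimal submodules, and endomorphism rings~\cite{Ro}. In particular, the proof of Lemma~\ref{cop}(2) computes~$E(V)$.

We also need the familiar method of finding complements by linear algebra (see, e.g.,~\cite{CNW}). Let $M$ be an elementary abelian normal subgroup of one of our solvable groups, with quotient $\ov\Gamma$, and let $G$ be a subgroup with image~$\ov G$. The complements to $M$ containing $G$ correspond to the solutions of a linear system of polynomial size, obtained from a polycyclic presentation of~$\ov\Gamma$. If there are any, their number is $|Z^1(\ov\Gamma,\ov G;M)|$. Applying this layer by layer, one can extend a $p'$-subgroup of any subgroup of a truncation to a Hall $p'$-subgroup.

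In the next two lemmas, $G\le H^{(p)}$ is a given group of the form~\eqref{G}. The lists are constructed successively in all truncations, starting from $H^{(p)}/P$. In the proofs we describe one step. The letters $G$, $P_G$, $Q$ then denote the images in the current truncation, $\cV$ is its lowest layer, $U=G\cap\cV$, and bars denote images modulo~$\cV$.

\begin{lemma}\label{listA}
Given an absolutely irreducible $\F_pQ$-module $V$, one can find in time $\poly(n)$ a list of at most $p^{d_p}$ $Q$-invariant subgroups of $P$ properly containing $P_G$, which includes all $V$-minimal subgroups.
\end{lemma}
\begin{proof}
Let $E$ be $V$-minimal in the current truncation. Denote by $\varepsilon$ the projection of $\cV$ onto its $V$-isotypic component. By \eqref{Vmin}, there are two cases.

Assume first that $[E\cap\cV:V]>[U:V]$. By \eqref{mf} and \eqref{mono}, if a $G$-submodule $U'$ of $\cV$ contains $V$ in its $J$th factor, then it contains $V$ in every lower factor in which $\cV$ does. So $U'\varepsilon=\cV_J\varepsilon$ for some $J\ge-1$. It follows that $E$ contains $\cV_J\varepsilon$ for the least $J$ with $\cV_J\varepsilon\not\le U$. By minimality, $E=\grp{P_G,\cV_J\varepsilon}$. This gives at most one candidate.

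Now let $[E\cap\cV:V]=[U:V]$. Then $\ov E$ is $V$-minimal, and so belongs to the previous list. Let $U^*$ be the largest $\ov E\,\ov Q$-submodule of $\cV$ with $U^*\varepsilon\le U$; it is found by linear algebra. Then $E\cap\cV\le U^*$. Hence $EQU^*/U^*$ is a complement to $\cV/U^*$ in the preimage of $\ov E\,\ov Q$, and it contains the image of~$G$. By Lemma~\ref{one}, there are at most $p$ such complements. The complement determines $E^*=EU^*$. Since $[E^*:V]=[E:V]$, Lemma~\ref{cop}(2) and minimality give $E=\grp{P_G,E^*(V)}$.

We perform this construction for each member of the previous list, discarding a member if there are more than $p$ complements, and discarding outputs equal to~$P_G$. A list of length $b$ is thus replaced by one of length at most $pb+1$. The initial list is empty, and the bound follows.
\end{proof}

\begin{lemma}\label{listB}
Let $\Delta\le H^{(p)}/P$ be an elementary extension of $GP/P$. One can find in time $\poly(n)$ a list of at most $p^{10d_p}$ subgroups of $H^{(p)}$ that contain $G$ and have image $\Delta$, which includes all such subgroups that are tight over~$G$.
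\end{lemma}
\begin{proof}
The initial list is $\{\Delta\}$. Let $\Gamma=\grp{P_G,Q'}$ be a tight subgroup of the current truncation with image~$\Delta$. Then $\ov\Gamma$ is tight, and so belongs to the previous list. This time, let $\varepsilon$ be the averaging over~$\grp{\alpha}$. Let $U^*$ be the largest $\ov\Gamma$-submodule of $\cV$ with $U^*\varepsilon\le U$. By Lemma~\ref{cop}(1), we have $\Gamma\cap\cV\le U^*$. Put $\Gamma^*=\Gamma U^*$. Then $\Gamma^*/U^*$ is a complement to $\cV/U^*$ in the preimage of $\ov\Gamma$, and it contains the image of~$G$. By Theorem~\ref{ten}, there are at most $p^{10}$ such complements.

It remains to recover $\Gamma$ from~$\Gamma^*$. We have
$$
|C_{P_{\Gamma^*}}(\alpha)|=|C_{P_{\ov\Gamma}}(\alpha)|\cdot|U^*\varepsilon|=|C_{P_{\ov G}}(\alpha)|\cdot|U\varepsilon|=|C_{P_G}(\alpha)|.
$$
Take any Hall $p'$-subgroup $Q''$ of $\Gamma^*$ containing~$Q$. Then $Q''=(Q')^g$ for some $g\in P_{\Gamma^*}$. For $y\in Q$, the elements $y$ and $y^g$ of $Q''$ agree modulo $P_{\Gamma^*}$, and so are equal. Thus $g$ centralizes $\alpha$, whence $g\in P_G$ and $\Gamma=\grp{P_G,Q''}$.

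As before, we perform this construction for each member of the previous list, discarding those for which there are more than $p^{10}$ complements. The running time is polynomial by~\eqref{budget}.
\end{proof}

\subsection{}
Combining the two lists, we obtain the statement on which the algorithm rests. Note that the family in it does not depend on~$A$.

\begin{theorem}\label{test}
Given a group $B$ with $C\le B\le H$, one can construct in time $\poly(n)$ a family $\mathcal R(B)$ of subgroups of $H$, none of them contained in $B$, with the following property. If $B\le A\le H$ and $A$ contains no member of $\mathcal R(B)$, then every full cycle of $A$ is conjugate in $A$ to an element of~$B$.
\end{theorem}
\begin{proof}
When a prime $p$ is fixed, we write $P_B$ and $P_A$ for the Sylow $p$-subgroups of $B^{(p)}$ and~$A^{(p)}$. For $q\le p$, put
$$
K_{q,p}=(B\cap H_{\ge q})^{(p)},\qquad G_{q,p}=K_{q,p}C^{(p)}=P_B\rtimes Q_{q,p},
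$$
where $Q_{q,p}$ is a Hall $p'$-subgroup containing~$\alpha$. Note that $G_{2,p}=B^{(p)}$.

A {\it candidate at $p$} is a $C$-invariant subgroup $R\le H^{(p)}$ such that, for some $q\le p$, the group $K_{q,p}$ is a normal subgroup of $R$ and $R/K_{q,p}$ is an irreducible $\F_qC$-module. A candidate is not contained in $B^{(p)}$, because $q$ does not divide $|B^{(p)}:K_{q,p}|$.

Every $C$-invariant group $E$ with $P_B<E\le P$ contains a candidate with $q=p$, which is found as follows. The submodules $\cV_J$ of all layers form a central series of $P$. Let $N$ be its smallest term with $E\cap N\not\le P_B$. Then $E\cap N$ normalizes $P_B$, and $P_B(E\cap N)/P_B$ is elementary abelian. We take the preimage of a minimal $C$-submodule of this group.\medskip

{\sf Construction.} Consider each pair $q\le p$ and each absolutely irreducible $Q_{q,p}$-composition factor $V$ of~$P$. Apply Lemma~\ref{listA} to $G_{q,p}$ and $V$, and choose a candidate at $p$ inside every group in the list. We call these candidates {\it initial}. There are $\poly(n)$ of them.

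Next, let $R$ be a candidate at the prime preceding $p$, associated with a prime~$q$. The group $\Delta\le H^{(p)}/P$ generated by $R$ and the image of $C$ is an elementary extension of $G_{q,p}P/P$, because $|G_{q,p}:K_{q,p}|$ divides~$m_q$. Apply Lemma~\ref{listB} to $G_{q,p}$ and~$\Delta$. Inside each listed group $\Gamma$, choose one candidate at~$p$. If $P_\Gamma>P_B$, choose it in $P_\Gamma$ as above. If $P_\Gamma=P_B$, take the preimage of $R$ in $\Gamma$; it contains $K_{q,p}$ as a normal subgroup with the same quotient as before. We call these candidates the {\it lifts} of~$R$.

Lift all initial candidates repeatedly up to the largest prime, and let $\mathcal R(B)$ be the resulting family of subgroups of~$H$. By \eqref{budget}, each initial candidate produces at most $\prod_pp^{10d_p}\le n^{20}$ groups. So the construction takes polynomial time.\medskip

{\sf Correctness.} Let $B\le A\le H$. Call a prime $p$ {\it good} if $P_B$ is $Q_{q,p}$-dense in $P_A$ for all $q\le p$. Suppose that some prime is not good, and let $p$ be the largest such prime. Then $P_A$ contains a $V$-minimal subgroup for some $q$ and~$V$. Hence $A^{(p)}$ contains an initial candidate.

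Let $\ell>p$, and assume that the image of $A$ contains a candidate $R$ at the prime preceding~$\ell$. Let $q$ and $\Delta$ be associated with $R$ as above. In the preimage of $\Delta$ in $A^{(\ell)}$, choose a Hall $\ell'$-subgroup $Q'\ge Q_{q,\ell}$. Since $\ell$ is good, the group $\grp{G_{q,\ell},Q'}\le A^{(\ell)}$ is tight over~$G_{q,\ell}$. So it appears in the list of Lemma~\ref{listB}, and $A^{(\ell)}$ contains a lift of~$R$. By induction, $A$ contains a member of~$\mathcal R(B)$.

Thus, if $A$ contains no member of $\mathcal R(B)$, then all primes are good. Let $h\in A$ be a full cycle. We show by induction on $p$ that the image of some $A$-conjugate of $h$ lies in~$B^{(p)}$. We work in $H^{(p)}$ and put $Q=Q_{2,p}$. By the induction hypothesis, which is vacuous for $p=2$, we may assume that $h\in P_AQ$. After conjugation by an element of $P_A$, the $p'$-part $x$ of $h$ lies in~$Q$. It induces a full cycle on $\Z_m$, since $h$ does and $P$ acts trivially there. The $p$-part of $h$ belongs to $C_{P_A}(x)$, which is contained in $P_B$ by Lemma~\ref{cop}(1). So $h\in B^{(p)}$. For the largest prime, this is the required assertion.
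\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Put $A=\aut(X)\cap H$, and start with $B=C$. Construct $\mathcal R(B)$ and apply the test $X^g=X$ to the generators of its members. If some member $R$ is contained in $A$, replace $B$ by $\grp{B,R}$ and repeat. The order of $B$ at least doubles each time, so the process stops after $O(n\log n)$ rounds. By Theorem~\ref{test}, every full cycle of $A$ is then conjugate in $A$ to an element of~$B$.

By \cite[Theorem~1.1]{MP18}, one can find in time $\poly(n)$ representatives of all conjugacy classes of regular cyclic subgroups of a given permutation group of degree~$n$. Do this for $B$. For every generator $h$ of every representative, choose $s\in\sym(C)$ with $h=scs^{-1}$, and let $S_0$ be the set of the chosen permutations. Each $X^s$, $s\in S_0$, is a Cayley object over~$C$.

The converse is the argument of Babai's lemma~\cite[Lemma~3.1]{Ba}. Let $Y$ be a Cayley object over $C$ isomorphic to~$X$. By Lemma~\ref{solv}, we have $Y=X^w$ with $w\in H$. Then $wcw^{-1}$ is a full cycle of $A$. So $a^{-1}wcw^{-1}a=scs^{-1}$ for some $a\in A$ and $s\in S_0$. Since the centralizer of $c$ in $\sym(C)$ is $C$, we get $w\in asC$ and $Y=X^s$.

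Finally, $X^s=X^{s'}$ if and only if $s's^{-1}\in\aut(X)$. Hence repetitions can be removed from $S_0$ by $\poly(n)$ further tests. The resulting set $S$ is as required, and $|S|\le\varphi(n)$ by the theorem of \cite{M99} quoted in the Introduction.\hfill$\square$

\section{Proofs of Theorems~\ref{appl} and~\ref{lower}}\label{s3}

\noindent{\bf Proof of Theorem~\ref{appl}.} Find the set $S$ for $X$ by Theorem~\ref{main}, and test the equalities $X^s=Y$, $s\in S$. For the second statement, regard the subgroups of $\sym(C)$ as objects on which $\sym(C)$ acts by conjugation. The Cayley objects are the subgroups normalized by $C$. An equality test amounts to membership tests for the generators, and these take polynomial time~\cite{Se}.\hfill$\square$\medskip

The theorem applies equally to shift-invariant sublattices of $\Z^n$, and so to cyclic codes over any ring $\Z_k$, under permutations of coordinates. Here equality is tested by comparing Hermite normal forms. Whenever objects have such a unique and efficiently computable encoding, the least of the encodings of $X^s$, $s\in S$, is a canonical form for Cayley objects over~$C$.\medskip

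\noindent{\bf Proof of Theorem~\ref{lower}.} Enumerate the points as $x_1,\ldots,x_n$. For a right coset $Af$ in the symmetric group, let $X(Af)$ be the structure with the single relation $\{(x_1^g,\ldots,x_n^g):g\in Af\}$. Then
$$
\aut(X(Af))=A^f\quad\text{and}\quad\iso(X(A),X(Af))=Af.
$$

{\sf Part (1).} We exploit the abundance of cyclic codes over $\Z_4$ whose length is a power of two (cf.~\cite{DL}). Put $m=n/4$ and $t=m/2-2$. The permutations $x\mapsto x+m\beta(x\bmod m)$ with $\beta:\Z_m\to\Z_4$ form a group normalized by~$c$. We identify it with the additive group of the local ring
$$
\Lambda=\Z_4[y]/((1+y)^m-1)=\Z_4[y]/(y^m+2y^{m/2}),
$$
so that $\beta\mapsto c\beta c^{-1}$ is multiplication by $1+y$. The group $C\cap\Lambda$ is generated by $\sum_{i<m}(1+y)^i=y^{m-1}+2y^{m/2-1}$.

For each of the $2^t$ polynomials $h$ in $y$ of degree less than $t$ with coefficients in $\{0,1\}$, put
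$$
f_h=y^t+2h,\qquad I_h=yf_h\Lambda,\qquad A_h=CI_h.
$$
The ideal $I_h$ contains $2yf_h=2y^{m/2-1}$ and $y^{m/2+1}f_h=y^{m-1}+2hy^{m/2+1}$. So it contains $C\cap\Lambda$. Since $yf_h\in I_h$, we have $f_hcf_h^{-1}\in A_h$. Thus $X(A_h)$ and $X(A_hf_h)$ are isomorphic Cayley objects, and a common solving set meets every coset~$A_hf_h$.

It remains to check that these cosets are disjoint. If $A_hf_h$ meets $A_{h'}f_{h'}$, then $f_h+I_h$ meets $f_{h'}+I_{h'}$. The elements of $1+y\Lambda$ are units, so $f_{h'}=rf_h$ for some $r\in\Lambda$. Reduction modulo~$2$ shows that $r-1\in(2,y^{m-t})$. Both $2f_h$ and $y^{m-t}f_h$ lie in $2y^t\Lambda$. Hence $2(h'-h)=(r-1)f_h\in2y^t\Lambda$, and $h'=h$.\medskip

{\sf Part (2).} Put $m=3^k$ and write $\Z_n=\Z_8\times\Z_m$. For a shift-invariant subgroup $U$ of $(\Z_8^*)^m\cong\F_2^m\oplus\F_2^m$, let $A_U$ be the group of all permutations
$$
(x,j)\mapsto(u_jx+b_j,\,j+i),\qquad u\in U,\quad b\in\Z_8^m,\quad i\in\Z_m.
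$$
It contains~$C$. Since $2$ is a primitive root modulo $m$, the module $\F_2^m$ has an irreducible submodule $V$ of dimension $2m/3=n/12$, whose endomorphism field has order~$|V|$. So $V\oplus V$ has $2^{n/12}+1$ irreducible submodules~$U$. The corresponding sets $A_U\setminus A_1$ are pairwise disjoint. On the input $X(A_1)$, an algorithm must test an element of each of them, for otherwise it receives the same answers on some $X(A_U)$.\medskip

{\sf Part (3).} We adapt the use of powers of the augmentation ideal in~\cite{EMP}. Let $G=\Z_{2m}\times\Z_m$. The permutations $(x,x')\mapsto(x+m\beta(x\bmod m,x'),x')$ with $\beta:\Z_m^2\to\Z_2$ form a group normalized by~$G$. Identify it with the group algebra $\Lambda=\F_2[y,z]/(y^m,z^m)$ of $\Z_m^2$, and put $I=(y,z)$. The group $G\cap\Lambda$ is generated by $(yz)^{m-1}\in I^m$. So $A=GI^m$ satisfies $A\cap\Lambda=I^m$. Every $f\in I^{m-1}$ normalizes $A$, and $|I^{m-1}:I^m|=2^m$. This gives $2^m$ disjoint cosets $Af$, and all the objects $X(Af)$ have automorphism group~$A$.

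Add an empty unary relation to each $X(Af)$. Let $Y$ be obtained from $X=X(A)$ by making this relation full. Then $\aut(Y)=A$ and $Y\not\cong X$. The pairs $(X,Y)$ and $(X,X(Af))$ give the same answer to every equality test, except a test of whether an element of $Af$ takes the first object to the second (or its inverse takes the second to the first). So on the input $(X,Y)$, a correct algorithm makes at least $2^m$ tests.\hfill$\square$

\end{document}
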